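\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\wh}{\widehat}
\newcommand{\vxi}{\vec{\xi}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vf}{\vec{f}\,}

\title[Multilinear Fourier multipliers on Hardy spaces]{A short proof of the Hardy space estimate for multilinear Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
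\subjclass[2020]{Primary 42B15, 42B25, 42B30}
\keywords{Multilinear multipliers, Hardy spaces, Square functions}

\begin{document}

\begin{abstract}
Lee and Park showed that an $m$-linear Fourier multiplier operator with vanishing moments maps $H^{p_1}\times\cdots\times H^{p_m}$ into $H^p$, where $0<p_1,\dots,p_m\le 1$ and $1/p=1/p_1+\dots+1/p_m$, if its symbol satisfies H\"ormander's condition of order $s>n/p-n/2$. We give a short proof of this theorem. It uses no atoms and no earlier multilinear estimate, only the classical descriptions of $H^p$ by maximal functions and square functions.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge 2$. Every bounded function $\sigma$ on $(\Rn)^m$ determines an $m$-linear operator
$$
T_\sigma(\vf)(x):=\int_{(\Rn)^m}\sigma(\vxi\,)\,\wh{f_1}(\xi_1)\cdots\wh{f_m}(\xi_m)\,e^{2\pi i x\cdot(\xi_1+\dots+\xi_m)}\,d\vxi
$$
on tuples $\vf=(f_1,\dots,f_m)$ of Schwartz functions. Here $\vxi=(\xi_1,\dots,\xi_m)$ and $\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. The Lebesgue space theory of these operators goes back to Coifman and Meyer \cite{CM}, who assumed pointwise bounds on many derivatives of $\sigma$. Tomita \cite{To} replaced those bounds by a condition of H\"ormander type. To formulate it, take a Schwartz function $\Psi$ on $(\Rn)^m$ such that $\wh\Psi$ is supported in $\{1/2\le|\vxi\,|\le 2\}$ and $\sum_{j\in\Z}\wh\Psi(2^{-j}\vxi\,)=1$ away from the origin, and put
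$$
\|\tau\|_{L^2_s}:=\big\|(1+|\cdot|)^s\,\tau^\vee\big\|_{L^2((\Rn)^m)},\qquad
\LL^2_s[\sigma]:=\sup_{j\in\Z}\big\|\sigma(2^j\cdot)\wh\Psi\big\|_{L^2_s}.
$$
Tomita's theorem gives the $L^{p_1}\times\cdots\times L^{p_m}\to L^p$ bound for $1<p,p_1,\dots,p_m<\infty$ with $1/p=\sum_\mu 1/p_\mu$, as soon as $\LL^2_s[\sigma]$ is finite for some $s>mn/2$.

For smaller exponents one works with the Hardy spaces, whose quasi-norms are
$$
\|f\|_{H^p}:=\Big\|\sup_{l\in\Z}\big|2^{ln}\phi(2^l\cdot)*f\big|\Big\|_{L^p(\Rn)},
$$
where $\phi\in C_c^\infty(\Rn)$ is fixed and $\int\phi\ne0$. We write $\Sch^L$ for the set of Schwartz functions on $\Rn$ whose moments of order at most $L$ vanish. It is a dense subspace of $H^p$ when $p<\infty$ and $L>n/p-n$. Sharp estimates from products of Hardy spaces into $L^p$ were obtained in \cite{MT,GN,GMNT} for Sobolev norms of product type. For the norm above they read as follows.

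\begin{oldtheorem}[\cite{LHH}]\label{thmA}
Let $0<p_1,\dots,p_m\le\infty$ and $1/p=\sum_\mu 1/p_\mu>0$. If
$$
s>\frac{mn}{2}\qquad\text{and}\qquad s>\sum_{\mu=1}^m\frac{n}{\min\{p_\mu,2\}}-\frac n2,
$$
then $\|T_\sigma(\vf)\|_{L^p}\lesssim\LL^2_s[\sigma]\prod_\mu\|f_\mu\|_{H^{p_\mu}}$ for large $L$ and all $f_1,\dots,f_m\in\Sch^L$.
\end{oldtheorem}

When $p\le1$, the target $L^p$ cannot be replaced by $H^p$ without cancellation. The natural hypothesis is
\begin{equation}\label{moments}
\int_{\Rn}x^\alpha\,T_\sigma(\vf)(x)\,dx=0\qquad\text{for }|\alpha|\le\frac np-n\text{ and }f_1,\dots,f_m\in\Sch^L.
\end{equation}
Under this hypothesis Lee and Park obtained bounds into $H^p$, first for trilinear operators \cite{LP1} and then for every $m$ when all $p_\mu\le1$ \cite{LP2}. The aim of this note is a simpler proof of the second result.

\begin{theorem}[{\cite[Theorem 1]{LP2}}]\label{main}
Let $0<p_1,\dots,p_m\le1$ and $1/p=\sum_\mu 1/p_\mu$, and let $L>n/p-n$ be an integer. If $T_\sigma$ satisfies \eqref{moments} and
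$$
s>\frac np-\frac n2,
$$
then for all $f_1,\dots,f_m\in\Sch^L$,
$$
\big\|T_\sigma(\vf)\big\|_{H^p}\lesssim\LL^2_s[\sigma]\prod_{\mu=1}^m\|f_\mu\|_{H^{p_\mu}}.
$$
\end{theorem}

The threshold $n/p-n/2$ is the one in the linear theorem of Calder\'on and Torchinsky \cite{CT}. Multilinear estimates with a Hardy space as target arose in the work of Coifman, Lions, Meyer and Semmes \cite{CLMS} on compensated compactness. For smooth symbols of Coifman--Meyer type they were proved by Grafakos, Nakamura, Nguyen and Sawano \cite{GNNS1,GNNS2}. These authors also identified the moment condition with the vanishing of $\sigma$, to the corresponding order, on the subspace $\xi_1+\dots+\xi_m=0$.

The proof in \cite{LP2} truncates the symbol and expands every $f_\mu$ in atoms. It then estimates the maximal function of $T_\sigma(a_1,\dots,a_m)$ on regions indexed by pairs of subsets of $\{1,\dots,m\}$. It relies on a lemma of Grafakos and Kalton \cite{GK} and on Theorem \ref{thmA} at three different tuples of exponents.

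We need none of these steps. We estimate the square function of $T_\sigma(\vf)$, and group its terms by the ratio $2^{-d}$ of the output frequency to the largest input frequency. Each group is bounded by one application of the Cauchy--Schwarz inequality and one of H\"older's inequality, with no use of \eqref{moments} (Proposition \ref{square}). The moment condition enters only at a single scale, where it shows that the symbols of the $d$-th group have Sobolev norm $O(2^{-\epsilon|d|})$ (Proposition \ref{decay}).

Several of the devices below are borrowed. Applying the Cauchy--Schwarz inequality to the kernel is standard in this subject; see \cite{To}. Integral versions of Peetre's maximal function, like the one in Lemma \ref{factor}(ii), were applied to multilinear multipliers by Park \cite{Pa}. The telescoping of powers of a truncated square function, which here saves $n/2$ derivatives, comes from martingale theory; see Garsia \cite{Ga} and Herz \cite{He}. Lemma \ref{trace} combines a Hilbert space valued form of the induction in \cite{GNNS2} with the usual Fourier transform estimate for a molecule \cite{TW}.

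\subsection*{Notation}
We put $\langle y\rangle:=1+|y|$ in any dimension, so that $\langle x+y\rangle\le\langle x\rangle\langle y\rangle$. Constants implicit in $\lesssim$ depend only on $m$, $n$, the exponents and the fixed cutoff functions. For a symbol $\tau$ and $j\in\Z$ we abbreviate $T^j_\tau:=T_{\tau(2^{-j}\cdot)}$.

\section{Preliminaries}

Fix a Schwartz function $\varphi$ on $\Rn$ with $0\le\wh\varphi\le1$, $\wh\varphi(\xi)=1$ for $|\xi|\le1$, and $\wh\varphi(\xi)=0$ for $|\xi|\ge2$. Define $\psi$, $u$, $v$ by
$$
\wh\psi(\xi):=\wh\varphi(\xi)-\wh\varphi(2\xi),\qquad \wh u(\xi):=\wh\varphi(\xi/2),\qquad \wh v(\xi):=\wh\varphi(\xi/2)-\wh\varphi(4\xi).
$$
Then $\wh u=1$ on $\{|\xi|\le2\}$. The function $\wh\psi$ is nonnegative and supported in the annulus $\{1/2\le|\xi|\le2\}$, on which $\wh v=1$. We write $\varphi_j:=2^{jn}\varphi(2^j\cdot)$, and likewise $\psi_j$, $u_j$, $v_j$. Given $b>0$, Peetre's maximal functions are
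$$
u_j^*f(x):=\sup_{y\in\Rn}\frac{|u_j*f(x-2^{-j}y)|}{\langle y\rangle^b},\qquad
v_j^*f(x):=\sup_{y\in\Rn}\frac{|v_j*f(x-2^{-j}y)|}{\langle y\rangle^b}.
$$

We quote two classical facts about Hardy spaces. They go back to \cite{FS,Pe}; see also \cite[Theorems 2.1.4 and 2.2.9]{Gr} and \cite[\S1.6.2 and \S5.2.4]{Tr}.

\begin{lemma}\label{peetre}
If $0<q\le1$, $b>n/q$ and $f\in H^q$, then
$$
\Big\|\sup_{j\in\Z}u_j^*f\Big\|_{L^q}+\Big\|\Big(\sum_{j\in\Z}(v_j^*f)^2\Big)^{1/2}\Big\|_{L^q}\lesssim\|f\|_{H^q}.
$$
\end{lemma}

\begin{lemma}\label{LP}
If $0<q\le1$ and $g\in L^2(\Rn)$, then
$$
\|g\|_{H^q}\lesssim\Big\|\Big(\sum_{k\in\Z}|\psi_k*g|^2\Big)^{1/2}\Big\|_{L^q}.
$$
\end{lemma}

Lemma \ref{LP} is usually stated for a tempered distribution $g$, with $g-P$ on the left for some polynomial $P$. If $g\in L^2$, then the polynomial $\phi*P$ lies in $L^2+L^q$, so $P=0$.

We also use that the Hardy--Littlewood maximal operator $\MM$ is bounded on $L^q$ for $q>1$, and that
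\begin{equation}\label{HL}
\int_{\Rn}|g(x-2^{-j}y)|\,\langle y\rangle^{-c}\,dy\lesssim\MM g(x)\qquad\text{for }c>n.
\end{equation}

\section{Proof of Theorem \ref{main}: Reduction}\label{reduction}

Let $N$ be the integer part of $n/p-n$. Since $\LL^2_s[\sigma]$ is nondecreasing in $s$, we may lower $s$ and then choose $t$ so that
\begin{equation}\label{st}
N+\frac n2\le\frac np-\frac n2<t<s<N+1+\frac n2.
\end{equation}
These numbers are fixed from now on. Since $1/p\ge m$, we have $t>mn/2$. Hence every $\tau\in L^2_t$ has $\tau^\vee\in L^1$, and we may regard $\tau$ as a continuous function. For $1\le\nu\le m$ let
$$
E_\nu:=\big\{\vxi:\ |\xi_1|,\dots,|\xi_m|\le2,\ |\xi_\nu|\ge1/2\big\}.
$$
The theorem follows from two independent propositions, proved in Sections \ref{squaresection} and \ref{decaysection}.

\begin{proposition}\label{square}
If the symbols $\tau_j\in L^2_t$, $j\in\Z$, are supported in $E_\nu$ and $f_1,\dots,f_m\in\Sch^L$, then
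$$
\Big\|\Big(\sum_{j\in\Z}\big|T^j_{\tau_j}(\vf)\big|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\sup_{j\in\Z}\|\tau_j\|_{L^2_t}\prod_{\mu=1}^m\|f_\mu\|_{H^{p_\mu}}.
$$
\end{proposition}

\begin{proposition}\label{decay}
Let $\tau\in L^2_s$ be supported in $E_\nu$, and suppose that $T_\tau$ satisfies \eqref{moments}. For $d\in\Z$ set
$$
\tau^d(\vxi\,):=\tau(\vxi\,)\,\wh\psi\big(2^d(\xi_1+\dots+\xi_m)\big).
$$
Then $\|\tau^d\|_{L^2_t}\lesssim2^{-\epsilon|d|}\|\tau\|_{L^2_s}$, where $\epsilon>0$ depends only on $s$ and $t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\LL^2_s[\sigma]<\infty$. The functions
$$
\Theta_\nu(\vxi\,):=\wh\psi(\xi_\nu)\prod_{\mu<\nu}\wh\varphi(2\xi_\mu)\prod_{\mu>\nu}\wh\varphi(\xi_\mu),\qquad 1\le\nu\le m,
$$
are nonnegative and supported in $E_\nu$. Their sum is $\prod_\mu\wh\varphi(\xi_\mu)-\prod_\mu\wh\varphi(2\xi_\mu)$, and therefore $\sum_\nu\sum_{j}\Theta_\nu(2^{-j}\vxi\,)=1$ for $\vxi\ne0$. Put $\sigma_{\nu,j}:=\sigma(2^j\cdot)\Theta_\nu$. Only finitely many dyadic dilates of $\wh\Psi$ meet $E_\nu$, and multiplication by $\Theta_\nu$ is bounded on $L^2_s$, so
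$$
\|\sigma_{\nu,j}\|_{L^2_s}\lesssim\LL^2_s[\sigma].
$$
Moreover, $T^j_{\sigma_{\nu,j}}(\vf)$ is obtained from $T_\sigma(\vf)$ by convolving each $f_\mu$ with one of $\varphi_{j-1}$, $\psi_j$, $\varphi_j$. Such convolutions preserve $\Sch^L$, so $T^j_{\sigma_{\nu,j}}$ satisfies \eqref{moments}. By rescaling, so does $T_{\sigma_{\nu,j}}$. Proposition \ref{decay} now gives
\begin{equation}\label{pieces}
\|\sigma_{\nu,j}^d\|_{L^2_t}\lesssim2^{-\epsilon|d|}\LL^2_s[\sigma].
\end{equation}

The function $g:=T_\sigma(\vf)$ is in $L^2$, because $|\wh g|\le\|\sigma\|_{L^\infty}|\wh{f_1}|*\cdots*|\wh{f_m}|$. Convolving $g$ with $\psi_k$ multiplies the symbol by $\wh\psi(2^{-k}(\xi_1+\dots+\xi_m))$. Insert the partition of unity and write $j=k+d$. By dominated convergence,
$$
\psi_k*g=\sum_{\nu=1}^m\sum_{d\in\Z}T^{k+d}_{\sigma^d_{\nu,k+d}}(\vf)
$$
at every point. Lemma \ref{LP}, the triangle inequality in $\ell^2$ and the subadditivity of $\|\cdot\|_{L^p}^p$ yield
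$$
\|g\|_{H^p}^p\lesssim\sum_{\nu=1}^m\sum_{d\in\Z}\Big\|\Big(\sum_{j\in\Z}\big|T^j_{\sigma^d_{\nu,j}}(\vf)\big|^2\Big)^{1/2}\Big\|_{L^p}^p.
$$
By Proposition \ref{square} and \eqref{pieces}, this is at most a constant times
$$
\sum_{d\in\Z}2^{-\epsilon p|d|}\Big(\LL^2_s[\sigma]\prod_{\mu=1}^m\|f_\mu\|_{H^{p_\mu}}\Big)^p,
$$
and the series converges.
\end{proof}

\section{Proof of Theorem \ref{main}: Proof of Proposition \ref{square}}\label{squaresection}

The proof rests on a lemma about a single function. It splits off from $|v_j*f|^2$ a factor $h_j$ whose $L^1$ norms are summable in $j$.

\begin{lemma}\label{factor}
Let $0<q\le1$, $b>n/q$ and $f\in H^q$. There are nonnegative measurable functions $F_j$, $h_j$ $(j\in\Z)$ and $G$ on $\Rn$ such that
\begin{enumerate}
\item[(i)] $|u_j*f|\le F_j$ and $|v_j*f|^2\le h_jF_j^{2-q}$;
\item[(ii)] $\displaystyle\int_{\Rn}\Big(\frac{F_j(x-2^{-j}y)}{\langle y\rangle^{b}}\Big)^a\,dy\lesssim G(x)^a$ for all $a\ge1$, $j\in\Z$ and $x\in\Rn$;
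\item[(iii)] $\displaystyle\|G\|_{L^q}^q+\sum_{j\in\Z}\|h_j\|_{L^1}\lesssim\|f\|_{H^q}^q$.
\end{enumerate}
\end{lemma}

We first deduce the proposition. By symmetry and homogeneity we may assume that $\nu=1$, that $\|\tau_j\|_{L^2_t}\le1$, and that $\|f_\mu\|_{H^{p_\mu}}=1$. Put
$$
a_1:=2-p_1,\qquad a_2=\dots=a_m:=2.
$$
Then every $a_\mu\ge1$, and
\begin{equation}\label{holder}
1+\sum_{\mu=1}^m\frac{a_\mu}{p_\mu}=\frac2p.
\end{equation}
Since $2t>n(2/p-1)$, we can choose $b_\mu>n/p_\mu$ with $\sum_\mu a_\mu b_\mu=2t$. Let $F_{\mu,j}$, $h_{\mu,j}$, $G_\mu$ be given by Lemma \ref{factor} for $(f,q,b)=(f_\mu,p_\mu,b_\mu)$.

Write $K_j:=\tau_j^\vee$. Since $\wh v(\xi_1)\wh u(\xi_2)\cdots\wh u(\xi_m)=1$ on $E_1$,
$$
T^j_{\tau_j}(\vf)(x)=\int_{(\Rn)^m}K_j(\vy\,)\,(v_j*f_1)(x-2^{-j}y_1)\prod_{\mu=2}^m(u_j*f_\mu)(x-2^{-j}y_\mu)\,d\vy.
$$
By (i) and the inequality $\prod_\mu\langle y_\mu\rangle^{a_\mu b_\mu/2}\le\langle\vy\,\rangle^t$, the modulus of the integrand is at most
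$$
\Big[\langle\vy\,\rangle^t\,|K_j(\vy\,)|\,h_{1,j}(x-2^{-j}y_1)^{1/2}\Big]\cdot\prod_{\mu=1}^m\Big(\frac{F_{\mu,j}(x-2^{-j}y_\mu)}{\langle y_\mu\rangle^{b_\mu}}\Big)^{a_\mu/2}.
$$
The Cauchy--Schwarz inequality and (ii) therefore give
$$
\sum_{j\in\Z}\big|T^j_{\tau_j}(\vf)(x)\big|^2\lesssim W(x)\prod_{\mu=1}^mG_\mu(x)^{a_\mu},
$$
where
$$
W(x):=\sum_{j\in\Z}\int_{(\Rn)^m}\langle\vy\,\rangle^{2t}\,|K_j(\vy\,)|^2\,h_{1,j}(x-2^{-j}y_1)\,d\vy.
$$
Integrating in $x$ first, we find $\|W\|_{L^1}=\sum_j\|\tau_j\|_{L^2_t}^2\|h_{1,j}\|_{L^1}\lesssim1$ by (iii). H\"older's inequality with the exponents in \eqref{holder}, and (iii) once more, show that
$$
\Big\|\sum_{j\in\Z}\big|T^j_{\tau_j}(\vf)\big|^2\Big\|_{L^{p/2}}\lesssim\|W\|_{L^1}\prod_{\mu=1}^m\|G_\mu\|_{L^{p_\mu}}^{a_\mu}\lesssim1.
$$
This is Proposition \ref{square}. \qed

\subsection{Proof of Lemma \ref{factor}}
Choose $r$ with $n/b<r<q$, and define
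$$
F_j:=\Big(\sup_{i\le j}(u_i^*f)^2+\sum_{i\le j}(v_i^*f)^2\Big)^{1/2},\qquad F:=\sup_{j\in\Z}F_j,\qquad G:=F+\big(\MM(F^r)\big)^{1/r}.
$$
The sequence $F_j$ is nondecreasing. The maximal theorem and Lemma \ref{peetre} give $\|G\|_{L^q}\lesssim\|F\|_{L^q}\lesssim\|f\|_{H^q}$. For $i\le j$, the definition of $u_i^*$ shows that
$$
u_i^*f(x-2^{-j}y)\le\langle2^{i-j}y\rangle^b\,u_i^*f(x)\le\langle y\rangle^b\,u_i^*f(x),
$$
and the same holds for $v_i^*$. Hence
\begin{equation}\label{slow}
F_j(x-2^{-j}y)\le\langle y\rangle^bF(x).
\end{equation}
In particular, $F_j$ is finite everywhere. Since $a>r$ and $br>n$, it follows from \eqref{slow} and \eqref{HL} that the integral in (ii) is at most
$$
F(x)^{a-r}\int_{\Rn}\frac{F(x-2^{-j}y)^r}{\langle y\rangle^{br}}\,dy\lesssim G(x)^a.
$$
Now set $h_j:=\frac2q\,(F_j^q-F_{j-1}^q)$. The sum of these functions telescopes, so $\sum_jh_j\le\frac2qF^q$, and (iii) follows. The first inequality in (i) is clear. For the second, the mean value theorem for $\lambda\mapsto\lambda^{2/q}$ on $[F_{j-1}^q,F_j^q]$ gives
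$$
|v_j*f|^2\le F_j^2-F_{j-1}^2\le h_jF_j^{2-q}.
$$
The lemma is proved. \qed

\section{Proof of Theorem \ref{main}: Proof of Proposition \ref{decay}}\label{decaysection}

Normalize $\|\tau\|_{L^2_s}=1$ and let $K:=\tau^\vee$. Write $\xi':=(\xi_2,\dots,\xi_m)$ and $\HH:=L^2((\Rn)^{m-1})$. We regard $\tau$ as an $\HH$-valued function $V$ of the output frequency $\eta=\xi_1+\dots+\xi_m$, that is,
$$
V(\eta)(\xi'):=\tau(\eta-\xi_2-\dots-\xi_m,\xi').
$$
The moment condition is used only through the following lemma.

\begin{lemma}\label{trace}
We have $\|V(\eta)\|_\HH\lesssim|\eta|^{s-n/2}$ for all $\eta\in\Rn$.
\end{lemma}

Assume this for the moment. Then
\begin{equation}\label{L2}
\|\tau^d\|_{L^2}^2=\int_{\Rn}\|V(\eta)\|_\HH^2\,|\wh\psi(2^d\eta)|^2\,d\eta\lesssim2^{-2sd},
\end{equation}
and it remains to insert the weight $\langle\vy\,\rangle^t$. The kernel of $\tau^d$ is an average of translates of $K$:
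$$
(\tau^d)^\vee(\vy\,)=\int_{\Rn}\psi(z)\,K\big(\vy-2^d(z,\dots,z)\big)\,dz.
$$
Let $R>0$ and $M>t$. For any $\vw\in(\Rn)^m$, one of $\langle\vy-\vw\rangle$ and $|\vw|$ is at least $\langle\vy\,\rangle/2$. Therefore
$$
\langle\vy\,\rangle^t\lesssim R^{t-s}\langle\vy-\vw\rangle^s+R^{t-M}|\vw|^M\qquad\text{whenever }\langle\vy\,\rangle>R.
$$
On the set $\langle\vy\,\rangle>R$ we apply this with $\vw=2^d(z,\dots,z)$ and use Minkowski's inequality. On its complement we use \eqref{L2}. The result is
$$
\|\tau^d\|_{L^2_t}\lesssim R^t2^{-sd}+R^{t-s}+R^{t-M}2^{Md}.
$$
Fix $1<\theta<s/t$, and take $R=2^{\theta d}$, $M=s/(\theta-1)$ and $\epsilon=s-\theta t>0$. The first and third terms then equal $2^{-\epsilon d}$, and the second is no larger when $d\ge0$. This settles the case $d\ge0$. Finally, $|\xi_1+\dots+\xi_m|\le2m$ on $E_\nu$, so $\tau^d=0$ when $2^d<1/(4m)$. For the finitely many remaining negative $d$, the three terms are bounded by a constant. Proposition \ref{decay} follows. \qed

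\subsection{Proof of Lemma \ref{trace}}
The function $V$ is continuous and has compact support. Let $\kappa(z):=\int V(\eta)e^{2\pi iz\cdot\eta}\,d\eta\in\HH$. Plancherel's theorem in $\xi'$ gives $\|\kappa(z)\|_\HH=\|K(z,\cdot)\|_{L^2}$. Thus
\begin{equation}\label{molecule}
\int_{\Rn}\langle z\rangle^{2s}\|\kappa(z)\|_\HH^2\,dz\le1,\qquad\text{and so}\qquad\int_{\Rn}\langle z\rangle^N\|\kappa(z)\|_\HH\,dz<\infty,
\end{equation}
because $s>N+n/2$. Consequently $V=\wh\kappa$ is an $\HH$-valued function of class $C^N$. Also, $|T_\tau(\vf)|$ is bounded by a multiple of the convolution of $\|\kappa(\cdot)\|_\HH$ with $|f_1|$, so its moments up to order $N$ converge absolutely.

We show by induction on $|\alpha|$ that $\partial^\alpha V(0)=0$ for $|\alpha|\le N$. The Fourier transform of $T_\tau(\vf)$ is
$$
\eta\longmapsto\int V(\eta)(\xi')\,\wh{f_1}(\eta-\xi_2-\dots-\xi_m)\prod_{\mu=2}^m\wh{f_\mu}(\xi_\mu)\,d\xi',
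$$
and by \eqref{moments} its derivative of order $\alpha$ vanishes at $\eta=0$. If the derivatives of $V$ of lower order vanish at $0$, Leibniz's rule leaves only one term:
$$
\int\partial^\alpha V(0)(\xi')\,\wh{f_1}(-\xi_2-\dots-\xi_m)\prod_{\mu=2}^m\wh{f_\mu}(\xi_\mu)\,d\xi'=0.
$$
Take $\wh{f_1}(\xi)=\exp(-|\xi|^2-|\xi|^{-2})$, and let $\wh{f_2},\dots,\wh{f_m}$ range over $C_c^\infty(\Rn\setminus\{0\})$. All these $f_\mu$ belong to $\Sch^L$. The products $\prod_{\mu\ge2}\wh{f_\mu}(\xi_\mu)$ span a dense subspace of $\HH$, and $\wh{f_1}$ is bounded and vanishes only at the origin. Hence $\partial^\alpha V(0)=0$.

Equivalently, $\int z^\alpha\kappa(z)\,dz=0$ for $|\alpha|\le N$. In the formula $V(\eta)=\int\kappa(z)e^{-2\pi iz\cdot\eta}\,dz$ we may therefore subtract from the exponential its Taylor polynomial of degree $N$. With $\omega(\lambda):=\min\{\lambda^N,\lambda^{N+1}\}$, the Cauchy--Schwarz inequality and \eqref{molecule} give
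$$
\|V(\eta)\|_\HH\lesssim\int_{\Rn}\omega(|z||\eta|)\,\|\kappa(z)\|_\HH\,dz\le\Big(\int_{\Rn}\frac{\omega(|z||\eta|)^2}{|z|^{2s}}\,dz\Big)^{1/2}=C|\eta|^{s-n/2}.
$$
The constant $C$ is finite because $N<s-n/2<N+1$ by \eqref{st}. This proves the lemma, and with it Theorem \ref{main}. \qed

\begin{remark}
Apart from Proposition \ref{square}, the argument needs only $1/p\ge(m+1)/2$, which ensures $p\le1$ and $t>mn/2$. If this inequality holds and all $p_\mu\le2$, then Theorem \ref{thmA} applies with regularity $t$ to the finite sums $\sum_j\pm\tau_j(2^{-j}\cdot)$, and Khintchine's inequality yields Proposition \ref{square}. So, if one is willing to quote Theorem \ref{thmA}, Sections \ref{reduction} and \ref{decaysection} extend Theorem \ref{main}, for large $L$, to the range $0<p_1,\dots,p_m\le2$, $p\le2/(m+1)$. For $m=3$ this range is covered by \cite{LP1}.
\end{remark}

\end{document}
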